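\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\dt}{dim\,tot}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the Milnor formula\\
and the index formula\\ for a constructible sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Saito's theorem that a constructible
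sheaf on a smooth surface has a characteristic cycle which computes
both the total dimension of vanishing cycles and the Euler number.
The cycle is read off from the generic member of a linear family of
functions. The global formula follows from the local one by a
congruence modulo every power of $\ell$. Given Beilinson's singular
support, the proof applies in every dimension.
\end{abstract}

Let $\cF$ be a constructible sheaf, with coefficients in a finite
field of characteristic $\ell$, on a smooth variety $X$ over an
algebraically closed field of characteristic $p>0$, $p\neq\ell$.
The characteristic cycle of $\cF$ is a cycle on $T^*X$ with two
basic properties. One is the Milnor formula
\[
-\dt\phi_u(\cF,f)=(\Char\cF,[df])_{T^*X,u}
\]
at an isolated characteristic point $u$ of a function $f$.
The other, for projective $X$, is the index formula
\[
\chi(X,\cF)=(\Char\cF,T^*_XX)_{T^*X}.
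\]

The first formula for the constant sheaf is due to Deligne
\cite{Milnor}, and the second for a curve is the
Grothendieck--Ogg--Shafarevich formula. Deligne and Laumon
\cite{LEc} treated surfaces under a restriction on the
ramification. Saito proved both formulas on surfaces without
restriction \cite[Theorems 3.16 and 3.18]{surf}, building on
unpublished notes of Deligne and on Beilinson's use of the Radon
transform. His proof passes through a stability theorem for nearby
cycles, which rests on Elkik's approximation theorem, resolution of
singularities and Kato's dimension formula.

After Beilinson had constructed the singular support \cite{Be},
Saito gave a second proof, valid in all dimensions \cite{CC}.
There the cycle is defined by pencils in a projective embedding,
and a continuity theorem proved with the vanishing topos allows one
to compare an arbitrary function with a pencil. The index formula is
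derived, following Beilinson, from the compatibility of
characteristic cycles with transversal pull-back and that of
characteristic classes with the Radon transform. Later approaches
use $\infty$-categories \cite{Abe} or microlocalization \cite{SXY}.

In this article, we prove the Milnor formula in Theorem
\ref{thmM} and the index formula in Theorem \ref{thmI}. The proofs
use no stability theorem, no vanishing topos and no Radon transform,
and the only functoriality of the cycle that occurs is \'etale
localization. Besides the foundations of \'etale cohomology and of
intersection theory, we use the Grothendieck--Ogg--Shafarevich
formula and the theorem of Deligne and Laumon on relative curves
\cite{Lsc}. We start from a conical subset $C\subset T^*X$ which
controls local acyclicity. On a surface, it is provided by the
formula for the conductor of the restriction to a curve from
\cite{nonlog}, also a starting point of \cite{surf}. In higher
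dimension it is provided by \cite{Be}. In Theorem \ref{thmS} we
recover the two theorems of \cite{surf} as stated there, for the
cycle defined there.

The argument has two steps. For the Milnor formula, we put $f$ in a
finite dimensional vector space $V$ of functions containing local
coordinates. The pairs $(x,g)\in X\times V$ with $dg(x)\in C$ form an
affine space bundle over $C$. Each component of $C$ therefore gives
just one generic pair, and the vanishing cycles of this pair
determine its multiplicity. Specializing to $f$ gives the formula.

For the index formula, we apply the Milnor formula to a pencil of
hypersurfaces of degree $d=\ell^m$. We do not compute the Euler
numbers of the fiber and of the axis. It is enough to know that they
are divisible by $d$. This holds because a hypersurface of degree $d$
deforms to a cyclic covering of degree $d$ of a hyperplane section,
and because an $\ell$-group acts unipotently in characteristic
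$\ell$. The two sides of the index formula are then congruent modulo
$\ell^m$ for all $m$, hence equal.

The idea of deforming $f$ goes back to Deligne \cite{Milnor}, and
the principle that both sides of the Milnor formula are continuous
in families is taken from \cite{surf} and \cite{CC}. The continuity
statement in Section \ref{sscont} is a special case of
\cite[Proposition 2.16]{CC}. We prove it in full, by the same
mechanism. Perturbation inside a vector space of functions also
appears in \cite{BXY}, where the Milnor formula is taken as known.
The use of pencils to compute Euler numbers and the deformation of a
hypersurface to a cyclic covering are classical, and the
polarization is already varied in \cite{surf} to remove an error
term. What appear to be new are the direct construction in Section
\ref{sslin} and the congruence argument in Section \ref{sEuler}.

As in \cite{surf}, the coefficients of the cycle are obtained in
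$\bZ[1/p]$. We do not reprove their integrality \cite{CC}, the
extension to proper varieties \cite{SXY}, or the complements
\cite[Propositions 3.19 and 3.20]{surf} that follow the two theorems.

Section 1 collects the facts on vanishing cycles that we use. In
Section 2.1 we prove the continuity of the total dimension, and in
Section 2.2 we construct the cycle. Section 3.1 contains the
divisibility of Euler numbers and Section 3.2 the index formula.
Section 4 specializes to surfaces and identifies the cycle with that
of \cite{surf}.

\tableofcontents

\section{Review of vanishing cycles}

We fix an algebraically closed field $k$ of characteristic $p>0$ and
a finite field $\Lambda$ of characteristic $\ell\neq p$. Schemes are
separated over $k$, and smooth schemes are of finite type.
A constructible complex is a bounded complex of $\Lambda$-modules
with constructible cohomology. Its pull-backs are often denoted by
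the same letter. Dimensions and Swan conductors of complexes are
alternating sums. The residue field of a geometric point $x$ of $W$
is an algebraic closure of that of its image, and $W_{(x)}$ is the
strict localization.

Let $T$ be a strictly local trait with closed point $t$ and
geometric generic point $\eta$. Let $g\colon W\to T$ be of finite
type and let $\cG$ be a constructible complex on $W$. The stalk of
the complex of vanishing cycles at a geometric point $z$ of $W_t$ is
\[
\phi_z(\cG,g)=\Cone\bigl(\cG_z\to
R\Gamma(W_{(z)}\times_T\eta,\cG)\bigr).
\]
Its cohomology is a finite dimensional Galois representation,
compatible with surjective base change of traits
\cite[3.2, 3.7]{TF}. If $k(t)$ is algebraically closed, we put
$\dt=\dim+\mathrm{Sw}$, and the Artin conductor of a constructible
complex $\cK$ on $T$ is
\[
a_t(\cK)=\dt\phi_t(\cK,\mathrm{id})=\dt\cK_\eta-\dim\cK_t.
\]
We use the same notation over a smooth curve over an algebraically
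closed field, by passing to its strict localizations. These numbers
do not change under an algebraically closed extension of that field.

A morphism $g\colon W\to Y$ is locally acyclic relatively to $\cG$
if, for every geometric point $x$ of $W$ with image $y$, the morphism
\begin{equation}
\cG_x\to R\Gamma(W_{(x)}\times_{Y_{(y)}}T,\cG)
\label{eqla}
\end{equation}
is an isomorphism whenever $T$ is a geometric point of $Y_{(y)}$.
In that case the direct image of $\cG$ by $W_{(x)}\to Y_{(y)}$
commutes with finite base change \cite[Corollaire 2.6]{app}, hence
is constant. By Zariski's main theorem and passage to the limit,
(\ref{eqla}) is then an isomorphism for every local scheme $T$
integral over a strict localization of $Y_{(y)}$. If $X$ is of finite
type over $k$, a projection $X\times S\to S$ is universally locally
acyclic relatively to every constructible complex pulled back from
$X$ \cite[Corollaire 2.16]{TF}.

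Let $q\colon W\to\bP^1$ be proper and let $\eta$ be a geometric
generic point of $\bP^1$. By proper base change, we have
$\chi(W_v,\cG)=\chi(W_\eta,\cG)$ if $q$ is locally acyclic along the
fiber $W_v$. If $q$ is locally acyclic outside finitely many closed
points, proper base change gives
\begin{equation}
a_v(Rq_*\cG)=\sum_{q(u)=v}\dt\phi_u(\cG,q),
\label{eqav}
\end{equation}
and the Grothendieck--Ogg--Shafarevich formula
\cite[Th\'eor\`eme 7.1]{GOS} for $Rq_*\cG$ reads
\begin{equation}
\chi(W,\cG)=2\chi(W_\eta,\cG)-\sum_u\dt\phi_u(\cG,q).
\label{eqGOS}
\end{equation}

\begin{thm}[{Deligne--Laumon
\cite[Th\'eor\`emes 2.1.1, 5.1.1]{Lsc}}]\label{thmDL}
Let $S$ be an excellent noetherian scheme, $q\colon Y\to S$ a smooth
morphism of relative dimension $1$, and $E\subset Y$ a closed
subscheme finite and flat over $S$. Let $\cG$ be the extension by
zero of a locally constant constructible sheaf of constant rank on
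$Y\sm E$. For a geometric point $s$ of $S$, put
$\nu(s)=\sum_{y\in E_s}a_y(\cG|_{Y_s})$.

{\rm 1.} The function $\nu$ is constructible. If it is locally
constant, then $q$ is universally locally acyclic relatively to $\cG$.

{\rm 2.} Assume that $S$ is a strictly local trait with algebraically
closed residue field, closed point $s$ and geometric generic point
$\eta$, and that $E_s=\{y\}$. Then
$\nu(s)-\nu(\eta)=\dim\phi_y(\cG,q)$.
\end{thm}

Let $X$ be a connected smooth scheme of dimension $n\geqq1$. Let
$C\subset T^*X$ be a closed conical subset containing the zero
section $T^*_XX$, whose irreducible components $C_a$ all have
dimension $n$. A morphism $h\colon M\to X$ from a smooth scheme is
{\em non-characteristic} at a closed point $w$ if
$T^*_{h(w)}X\to T^*_wM$ kills no non-zero element of $C$. This is an
open condition, also in smooth families, since the projectivization
of $C$ is proper over $X$.

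\begin{df}\label{dfC}
We say that $C$ {\em controls} a constructible complex $\cF$ on $X$
if the following holds. Let $h\colon W\to X$ and $q\colon W\to T$ be
morphisms of smooth schemes, with $q$ smooth of relative dimension
$<n$. If the restriction of $h$ to the fiber of $q$ through a closed
point $w$ is non-characteristic at $w$, then $q$ is universally
locally acyclic relatively to $h^*\cF$ near $w$.
\end{df}

The condition is preserved by \'etale pull-back and by enlarging $C$.
For surfaces, we exhibit such a $C$ in Lemma \ref{lmsurf}. In any
dimension, the union of the zero section and the singular support
controls $\cF$ by \cite[Theorem 1.3, Lemma 2.1]{Be}; this fact is not
needed for Theorem \ref{thmS}. In Sections 2 and 3, we fix $X$ and $C$
as above and a constructible complex $\cF$ controlled by $C$.

\section{Linear families and the characteristic cycle}

\subsection{Continuity of the total dimension}\label{sscont}

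At an isolated point of non-acyclicity, the local direct image
behaves like a proper one. The argument by compactification is
Deligne's; cf.\ \cite[Proposition 6.1]{Or}.

\begin{lm}\label{lmloc}
Let $Y$ be a strictly local noetherian scheme with closed point $y$,
let $g\colon W\to Y$ be of finite type, and let $\cG$ be a
constructible complex on $W$. Assume that $g$ is universally locally
acyclic relatively to $\cG$ outside a closed subscheme $Z$ which is
finite over $Y$ and has a single point $w$ above $y$. Let $\cK$ be the
derived direct image of $\cG$ by $N=W_{(w)}\to Y$.

{\rm 1.} Let $T$ be a trait integral over a strict localization
$Y_{(t)}$. There is an isomorphism, compatible with the Galois actions,
\begin{equation}
\phi_t(\cK|_T,\mathrm{id})\simeq\bigoplus_{z\in Z_t}\phi_z(\cG,g_T).
\label{eqphi}
\end{equation}

{\rm 2.} The complex $\cK$ is constructible, and its cohomology
sheaves are locally constant outside $g(Z)$.
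\end{lm}

\begin{proof}
Choose a compactification $\bar g\colon\bar W\to Y$, extend $\cG$ by
zero, and put $B=\bar W_y\sm W_y$. Since $\{w\}$ and $B$ are disjoint
closed subsets of $\bar W_y$, we have:
\begin{itemize}
\item[$(*)$] If a complex $\Phi$ on $\bar W_y$ is supported on
$\{w\}\cup B$, then $R\Gamma(\bar W_y,\Phi)\to\Phi_w$ is the
projection to a direct summand.
\end{itemize}
For a local scheme $T$ integral over $Y_{(t)}$, let $\Psi_T$ be the
restriction to $\bar W_y$ of the derived direct image of $\cG$ by
$\bar W_T\to\bar W$. Its stalk at $w$ is $R\Gamma(N_T,\cG)$. By
(\ref{eqla}), the morphism $\cG|_{\bar W_y}\to\Psi_T$ is an
isomorphism outside $\{w\}\cup B$. By proper base change over $Y$ and
over $T$, we have
\[
R\Gamma(\bar W_y,\Psi_T)=R\Gamma(\bar W_T,\cG)=R\Gamma(\bar W_t,\cG).
\]
Hence the cone of $\Psi_T\to\Psi_t$ is supported on $\{w\}\cup B$ and
has no global cohomology. By $(*)$, we obtain an isomorphism
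\begin{equation}
R\Gamma(N_T,\cG)\to R\Gamma(N_t,\cG).
\label{eqbc}
\end{equation}
The case $T=Y_{(t)}$ identifies both sides with $\cK_t$.

1. Let $\bar T$ be the normalization of $T$ in its geometric generic
point $\eta$, and let $j\colon N_\eta\to N_{\bar T}$ be the open
immersion. By (\ref{eqbc}), the morphism $\cK_t\to\cK_\eta$ is the
restriction $R\Gamma(N_{\bar T},\cG)\to R\Gamma(N_\eta,\cG)$. Its cone
is the cohomology of the complex $\Cone(\cG\to Rj_*j^*\cG)$ on
$N_{\bar T}$. This complex vanishes on $N_\eta$. On $N_t$ it is the
pull-back of the complex of vanishing cycles of $g_T$, which is
supported on the finite set $Z_t$. Since $Z\times_WN=Z$, we obtain
(\ref{eqphi}).

2. Put $\bar\cK=R\bar g_*\cG$. Using one injective resolution of
$\cG$, form the restriction morphism
\[
\Cone(\bar\cK_y\to\bar\cK)\to\Cone(\cK_y\to\cK)
\]
on $Y$, where the stalks at $y$ are regarded as constant complexes.
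Its stalk at $t$ is the morphism in $(*)$ for
$\Phi=\Cone(\cG|_{\bar W_y}\to\Psi_{Y_{(t)}})$. Hence it is surjective
on cohomology sheaves. Now $\bar\cK$ is constructible, and a quotient
of a constructible sheaf on a noetherian scheme is constructible.
Thus $\cK$ is constructible.

Every specialization in $Y$ is a composition of specializations along
traits as in 1, namely normalizations of integral closed subschemes
of dimension $1$ of strict localizations. By (\ref{eqphi}), all the
specialization maps of $\cK$ outside $g(Z)$ are isomorphisms. This
implies the local constancy.
\end{proof}

\begin{pr}[{cf.\ \cite[Proposition 2.16]{CC}}]\label{prcont}
Let $S=\Spec k[[\pi]]$, with closed point $s$ and geometric generic
point $\eta$. Let $g\colon X\times S\to\bA^1_S$ be a morphism over
$S$, universally locally acyclic relatively to $\cF$ outside a closed
subscheme $Z$. Let $u\in Z_s$ be a point at which $Z$ is quasi-finite
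over $S$. Then
\begin{equation}
\dt\phi_u(\cF,g_s)=\sum_{z\in Z_{(u)}\times_S\eta}\dt\phi_z(\cF,g_\eta).
\label{eqcont}
\end{equation}
\end{pr}

\begin{proof}
Since $S$ is henselian, $Z_{(u)}$ is finite over $S$ and is open and
closed in $Z$. Remove $Z\sm Z_{(u)}$ from $X\times S$ and take the
base change to the strict localization $Y$ of $\bA^1_S$ at $y=g(u)$.
Lemma \ref{lmloc} applies, with $N=(X\times S)_{(u)}$, and gives a
constructible complex $\cK$ on $Y$. Let $E$ be the reduced union of
$g(Z_{(u)})$ and a section of $q\colon Y\to S$. It is finite and flat
over $S$, and the cohomology sheaves of $\cK$ are locally constant
outside $E$.

Every constructible complex with this last property satisfies
\begin{equation}
a_y(\cK|_{Y_s})-\sum_{y'\in E_\eta}a_{y'}(\cK|_{Y_\eta})
=\dim\phi_y(\cK,q).
\label{eqDL}
\end{equation}
Indeed, by additivity it is enough to consider a sheaf vanishing on
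$E$ and a sheaf supported on $E$. The first descends to an \'etale
neighborhood of $y$ in $\bA^1_S$, and Theorem \ref{thmDL}.2 applies.
For the second, both sides equal
$\sum_{y'\in E_\eta}\dim\cK_{y'}-\dim\cK_y$.

For our $\cK$, the morphism $\cK_y\to R\Gamma(Y\times_S\eta,\cK)$ is
$\cF_u\to R\Gamma(N\times_S\eta,\cF)$. It is an isomorphism because
$X\times S\to S$ is locally acyclic. So the right side of
(\ref{eqDL}) is zero. Apply (\ref{eqphi}) to $Y_s$ and to the strict
localizations of $Y_\eta$ at the points $y'$. This identifies the two
terms on the left of (\ref{eqDL}) with the two sides of
(\ref{eqcont}).
\end{proof}

\subsection{The Milnor formula}\label{sslin}

Let $f$ be a function on $X$. A closed point $u$ is an {\em isolated
characteristic point} of $f$ if $df(x)\notin C$ for all $x\neq u$ near
$u$; we allow $df(u)\notin C$. For a linear combination
$A=\sum m_a[C_a]$, the local intersection number of $A$ with the
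section $df$ is then defined, and we consider the equality
\begin{equation}
-\dt\phi_u(\cF,f)=(A,[df])_u.
\label{eqM}
\end{equation}
For a morphism $f$ to a smooth curve, we compose with an \'etale
coordinate at $f(u)$. The choice does not matter, since the $C_a$ are
conical. On a scheme \'etale over $X$, we use the pull-backs of $\cF$,
$C$ and $A$.

In the next two statements, we assume that $X$ is affine and has
\'etale coordinates $x_1,\ldots,x_n$. Let $V_0$ be the $k$-vector space
spanned by the functions $x_i$ and $x_ix_j^p$.

\begin{lm}\label{lmtest}
For each component $C_a$, there exist $f\in V_0$ and an isolated
characteristic point $u$ of $f$ such that $df(u)$ lies on $C_a$ and on
no other component. Consequently, at most one ${\mathbf Q}$-linear
combination $A$ satisfies {\rm(\ref{eqM})} for all $f\in V_0$ and all
their isolated characteristic points.
\end{lm}

\begin{proof}
Let $C'$ be the inverse image of $C$ by the finite bijective morphism
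$X\times\bA^n\to T^*X$ sending $(x,\zeta)$ to $\sum\zeta_i^pdx_i$.
Choose a closed point $(u,b)\in C'$ whose image lies on $C_a$ only.
The scheme $C'$ has dimension $n$, and the morphism
$(x_i,\zeta_i)\colon C'\to\bA^{2n}$ is quasi-finite. Hence $(u,b)$ is
isolated in the inverse image of a general affine subspace of
dimension $n$ through its image. Such a subspace has equations
$\zeta_i=h_i$, where the $h_i$ are polynomials of degree $\leqq1$ in
$x_1,\ldots,x_n$. The function $f=\sum x_ih_i^p\in V_0$ satisfies
$df=\sum h_i^pdx_i$ and has the required property. Since
$(C_a,[df])_u>0$, the equality (\ref{eqM}) for $f$ and $u$ determines
$m_a$.
\end{proof}

\begin{pr}\label{prV}
Let $V\subset\Gamma(X,\cO_X)$ be a finite dimensional subspace
containing $V_0$. There exists a $\bZ[1/p]$-linear combination $A$ of
the $C_a$ satisfying {\rm(\ref{eqM})} for every $f\in V$ and every
isolated characteristic point $u$ of $f$.
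\end{pr}

\begin{proof}
Regard $V$ as an affine space. The morphism
\[
e\colon X\times V\to T^*X,\qquad (x,g)\mapsto dg(x)
\]
is a surjection of vector bundles on $X$. Hence the schemes
$Z_a=e^{-1}(C_a)$ are integral of dimension $\dim V$, and they are the
components of $Z=e^{-1}(C)$. By Lemma \ref{lmtest}, each $Z_a\to V$ is
quasi-finite at some point. So it is dominant and generically finite.
Let $i_a$ be its inseparable degree, a power of $p$.

Let $(x,g)$ be a point of $Z_a$ with values in an algebraically closed
field $\Omega$, lying above the generic point. Thus $x$ is a closed
point of $X_\Omega$ and $g$ is a function on $X_\Omega$. The integer
$\mu_a=-\dt\phi_x(\cF,g)$ depends only on $a$, since any two such
points become equal over a common extension. We set
\begin{equation}
A=\sum_a\frac{\mu_a}{i_a}[C_a].
\label{eqA}
\end{equation}

Outside $Z$, the morphism $X\times V\to\bA^1\times V$ sending $(x,g)$
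to $(g(x),g)$ is smooth, and its fibers are non-characteristic
hypersurfaces of $X$. Hence it is universally locally acyclic there.
In particular, both sides of (\ref{eqM}) vanish if $df(u)\notin C$.

Assume $df(u)\in C$. Then $Z\to V$ is quasi-finite at $(u,f)$. Choose
$S=\Spec k[[\pi]]\to V$ sending the closed point to $f$ and the generic
point to the generic point; this is possible as $k((\pi))$ has infinite
transcendence degree over $k$. Let $R$ and $R_a$ be the henselian local
rings of $V$ at $f$ and of $Z_a$ at $(u,f)$, with $R_a=0$ if
$(u,f)\notin Z_a$. The $R$-algebra $R_a$ is finite. Let $r_a$ be the
number of points of $\Spec(R_a\otimes_Rk(\eta))$. They lie above the
generic point of $Z_a$, and each has multiplicity $i_a$. Proposition
\ref{prcont} gives
\[
-\dt\phi_u(\cF,f)=\sum_ar_a\mu_a.
\]
On the other hand, $e$ is smooth and its restriction to $X\times\{f\}$
is $df$. Hence $(C_a,[df])_u$ is the intersection multiplicity of $Z_a$
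and $X\times\{f\}$ at $(u,f)$. A finite free resolution of $R_a$ over
the regular local ring $R$ shows that
\[
(C_a,[df])_u=\sum_j(-1)^j\dim_k\mathrm{Tor}^R_j(R_a,k)
=\mathrm{rank}_RR_a=r_ai_a.
\]
These two equalities imply (\ref{eqM}).
\end{proof}

We return to an arbitrary $X$.

\begin{thm}\label{thmM}
There exists a unique $\bZ[1/p]$-linear combination $\Char\cF$ of the
$C_a$ such that
\[
-\dt\phi_u(\cF,f)=(\Char\cF,[df])_u
\]
for every morphism $f$ from a scheme \'etale over $X$ to a smooth
curve and every isolated characteristic point $u$ of $f$. It commutes
with \'etale pull-back and does not depend on the choice of $C$
controlling $\cF$.
\end{thm}

\begin{proof}
Let $X'$ be a connected affine scheme \'etale over $X$ with \'etale
coordinates. By Lemma \ref{lmtest}, the cycle given by Proposition
\ref{prV} on $X'$ does not depend on $V$. Every function lies in some
$V$, so this cycle $A_{X'}$ is the unique one satisfying (\ref{eqM})
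for all functions on $X'$. Let $X''\to X'$ be \'etale with $X''$
connected and affine. Both $A_{X''}$ and the pull-back of $A_{X'}$
satisfy (\ref{eqM}) for the pull-back of $V_0$, so they are equal by
Lemma \ref{lmtest}. Hence the $A_{X'}$ glue to a cycle with the required
property, which is unique and commutes with \'etale pull-back.

If $C\subset C'$, the cycle obtained from $C$ has the property that
characterizes the cycle obtained from $C'$. Two arbitrary choices are
compared through their union.
\end{proof}

\section{Cyclic coverings and the Euler number}\label{sEuler}

In this section, $X$ is projective and $\cL$ is a very ample
invertible sheaf. For a scheme $M$ of finite type over $X$, we write
$\chi(M)$ for $\chi_c(M,\cF)$.

\subsection{Hypersurfaces of degree a power of $\ell$}

We call a family $s_1,\ldots,s_r$ of sections of invertible sheaves
{\em good} if, at each common zero $x$, no non-trivial linear
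combination of the $ds_i(x)$ lies in $C$. The differentials are taken
in any local trivializations. Equivalently, the scheme of common zeros
is smooth of codimension $r$ and its immersion into $X$ is
non-characteristic. This scheme is empty if $r>n$.

\begin{lm}\label{lmB}
{\rm 1.} A general family of sections of very ample invertible sheaves
$\cL_1,\ldots,\cL_r$ is good.

{\rm 2.} For a general pair $s,t$ of sections of a very ample
invertible sheaf, the function $f=s/t$ on $\{t\neq0\}$ has only
finitely many points $u$ with $df(u)\in C$.
\end{lm}

\begin{proof}
Cover $X$ by finitely many open subsets on which the sheaves are
trivial. The value and the differential at a point of a global section
of a very ample sheaf can be prescribed arbitrarily.

1. Normalize a non-trivial combination $\sum\lambda_ids_i$ so that one
coefficient is $1$. Given $(x,\omega)\in C$ and $\lambda$, the equations
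$s_1(x)=\cdots=s_r(x)=0$ and $\sum\lambda_ids_i(x)=\omega$ impose $r+n$
independent conditions on the family. As $(x,\omega,\lambda)$ depends
on $n+r-1$ parameters, they have no solution for a general family.

2. Given $(x,\omega)\in C$ and $\lambda\in\bA^1$, the equations
$(s-\lambda t)(x)=0$ and $d(s-\lambda t)(x)=\omega$ impose $n+1$
independent conditions on $(s,t)$. As $(x,\omega,\lambda)$ depends on
$n+1$ parameters, they have finitely many solutions for a general pair.
\end{proof}

\begin{pr}\label{prdiv}
Let $d$ be a power of $\ell$. For a general pair $s,t$ of sections of
$\cL^{\otimes d}$, we have
\[
\chi(\{t=0\})\equiv\chi(\{s=t=0\})\equiv0\pmod d.
\]
\end{pr}

\begin{proof}
By Lemma \ref{lmB}.1, there exist sections $l_1,\ldots,l_n$ of $\cL$
such that every subfamily of $s,t,l_1,\ldots,l_n$ is good. Let $l$ be
one of the $l_i$, and let $M$ be the zero scheme of a possibly empty
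subfamily containing neither $t$ nor $l$. Write $M_t$, $M_l$ and
$M_{t,l}$ for the subschemes of $M$ where the indicated sections
vanish. We claim that
\begin{equation}
\chi(M_t)=\chi(M_{t,l})+d\cdot\chi(M_l\sm M_{t,l}).
\label{eqcyc}
\end{equation}
This implies the proposition. Indeed, cutting $\{t=0\}$ or
$\{s=t=0\}$ successively by $l_1,\ldots,l_n$ then preserves $\chi$
modulo $d$, and ends with the empty scheme.

Let $L$ be the total space of $\cL|_M$ and $w$ the tautological section
of the pull-back of $\cL$ to $L$. Define $W\subset L\times\bP^1$ by
\[
w^d=t,\qquad\lambda_0l=\lambda_1w,
\]
where $(\lambda_0:\lambda_1)$ are the coordinates of $\bP^1$. It is
finite over $M\times\bP^1$, hence proper over $\bP^1$. Its fiber at
$(0:1)$ is $M_t$, which is smooth and non-characteristic. Its fiber at
$(1:0)$ is the cyclic covering $M'$ of $M_l$ defined by $w^d=t$.

The scheme $M'$ is smooth, since $d$ is prime to $p$ and $M_{t,l}$ is
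a smooth divisor of $M_l$. The morphism $M'\to X$ is
non-characteristic. Where $w\neq0$, this is because $M'$ is \'etale
over $M_l$. The subscheme of $M'$ defined by $w=0$ is $M_{t,l}$, and
there a non-zero element of $C$ remains non-zero even on $M_{t,l}$.

The two fibers are smooth of codimension $2$ in $L$. By the Jacobian
criterion, $W\to\bP^1$ is smooth along them, of relative dimension
$\dim M-1<n$. By Definition \ref{dfC}, it is locally acyclic along them
relatively to $\cF$. Therefore
\[
\chi(M_t)=\chi(W_\eta)=\chi(M').
\]
Finally, $\rho\colon M'\sm M_{t,l}\to M_l\sm M_{t,l}$ is a torsor under
the $\ell$-group $\mu_d(k)$. The regular representation of this group
over $\Lambda$ is a successive extension of $d$ trivial ones. So
$\rho_*\rho^*\cF=\cF\otimes\rho_*\Lambda$ is a successive extension of
$d$ copies of $\cF$, and
$\chi(M'\sm M_{t,l})=d\cdot\chi(M_l\sm M_{t,l})$. This proves
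(\ref{eqcyc}).
\end{proof}

\subsection{The index formula}\label{sspencil}

Let $d\geqq1$ and let $s,t$ be general sections of $\cL^{\otimes d}$.
Put $f=s/t$. On $X\times\bP^1$, consider the section
$\sigma=\lambda_0s-\lambda_1t$ of
$\cN=\cL^{\otimes d}\boxtimes\cO(1)$. Its zero scheme $\widetilde X$ is
the blow-up of $X$ along the smooth subscheme $\{s=t=0\}$, and the
projection $q\colon\widetilde X\to\bP^1$ equals $f$ where $t\neq0$.

At a point of $\widetilde X$ where $t=0$, we have $\lambda_0=0$ or
$s=0$. The differential of $\sigma$ along $X$ at such a point is not in
$C$, because the families $(t)$ and $(s,t)$ are good. Hence $q$ is
smooth with non-characteristic fibers, and thus locally acyclic,
outside the finite set
\[
Z_f=\{u\in X\mid t(u)\neq0,\ df(u)\in C\}.
\]

\begin{lm}\label{lmint}
For every component $C_a$, we have
\[
\sum_{u\in Z_f}(C_a,[df])_u\equiv(C_a,T^*_XX)_{T^*X}\pmod d.
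\]
\end{lm}

\begin{proof}
Let $E$ be the pull-back of $T^*X$ to $X\times\bP^1$. Since $C_a$ is
conical, local trivializations of $\cN$ transform $C_a\times\bP^1$ into
a well-defined cone $C_a^\cN\subset E\otimes\cN$. The differential of
$\sigma$ along $X$ is a section $\delta$ of $E\otimes\cN$ over
$\widetilde X$. It meets $C_a^\cN$ only above $Z_f$, and it equals $df$
in the trivialization of $\cN$ by $\lambda_0t$. All sections of a vector
bundle define the same Gysin map \cite[Corollary 6.5]{Fu}, and
$\widetilde X$ is a divisor of class $c_1(\cN)$. Hence
\begin{equation}
\sum_{u\in Z_f}(C_a,[df])_u=\deg\delta^![C_a^\cN]
=\deg\bigl(c_1(\cN)\cap0^![C_a^\cN]\bigr).
\label{eqsum}
\end{equation}

If $C_a$ is the zero section, put $B=X$ and $Q=T^*X$. Otherwise, let
$B$ be the projectivization of $C_a$, and let $Q$ be the quotient of
the pull-back of $T^*X$ by the tautological line bundle. In this case
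the total space of the line bundle maps properly and birationally onto
$C_a$. In both cases, the rank $r$ of $Q$ equals $\dim B$. The
intersection of a subbundle with the zero section is the top Chern
class of the quotient \cite[Theorem 6.3]{Fu}. Thus
$(C_a,T^*_XX)_{T^*X}=\int_Bc_r(Q)$, and (\ref{eqsum}) equals
\[
\int_{B\times\bP^1}c_1(\cN)\,c_r(Q\otimes\cN)
=\sum_{i=0}^r\int_{B\times\bP^1}(dh+\tau)^{i+1}c_{r-i}(Q),
\]
where $h=c_1(\cL)$ and $\tau=c_1(\cO_{\bP^1}(1))$. Since $\tau^2=0$,
this is congruent to $\int_Bc_r(Q)$ modulo $d$.
\end{proof}

\begin{thm}\label{thmI}
If $X$ is projective, we have
\[
\chi(X,\cF)=(\Char\cF,T^*_XX)_{T^*X}.
\]
\end{thm}

\begin{proof}
Take $d=\ell^m$. We have
$\chi(\widetilde X)=\chi(X)+\chi(\{s=t=0\})$, and $q$ is locally
acyclic along its fiber $\{t=0\}$. By (\ref{eqGOS}) and Theorem
\ref{thmM},
\[
\chi(X)+\chi(\{s=t=0\})-2\chi(\{t=0\})
=\sum_{u\in Z_f}(\Char\cF,[df])_u.
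\]
By Proposition \ref{prdiv} and Lemma \ref{lmint}, it follows that
\[
\chi(X)-(\Char\cF,T^*_XX)_{T^*X}\in\ell^m\,\bZ[1/p].
\]
This holds for every $m$. As $\ell\neq p$, the difference is zero.
\end{proof}

\section{Sheaves on a surface}

\subsection{Local acyclicity and the support of the cycle}

The statements in \cite{surf} are phrased in terms of ramification
theory, from which we need one fact. Let $D$ be a reduced divisor on a
smooth scheme $X$, let $j\colon U=X\sm D\to X$ be the open immersion,
and let $\cF$ be a locally constant constructible sheaf on $U$. The
total dimensions of $\cF$ at the generic points of $D$ define a divisor
$DT(j_!\cF)$ supported on $D$. After removing a closed subset of
codimension $\geqq2$ from $X$, the divisor $D$ is smooth and the
ramification is non-degenerate. A closed conical subset $SS(j_!\cF)$,
purely of dimension $\dim X$, is then defined. It consists of the zero
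section and of finitely many lines above each point of $D$. These
constructions are \'etale local. If a smooth curve $M\subset X$ meets
$D$ properly at $x$ and is non-characteristic at $x$ for $SS(j_!\cF)$,
then
\begin{equation}
a_x(j_!\cF|_M)=(DT(j_!\cF),M)_x
\label{eqDT}
\end{equation}
by \cite[Proposition 3.8, Corollary 3.9]{nonlog}.

From now on, $X$ is a connected smooth surface, $j\colon U\to X$ is any
dense open immersion, $D=X\sm U$ is reduced, and $\cF$ is locally
constant and constructible on $U$. Choose a finite set
$\Sigma\subset D$ such that $D\sm\Sigma$ is a smooth divisor along
which the ramification is non-degenerate. We put
\[
C_0=\overline{SS(j_!\cF|_{X\sm\Sigma})}\cup\bigcup_{x\in\Sigma}T^*_xX,
\qquad
C=C_0\cup\overline{T^*_{D\sm\Sigma}X},
\]
where the last term is the closure of the conormal bundle.

\begin{lm}\label{lmsurf}
{\rm 1.} The subset $C$ controls $j_!\cF$.

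{\rm 2.} The cycle $\Char j_!\cF$ is supported on $C_0$.
\end{lm}

\begin{proof}
1. Let $h\colon W\to X$, $q\colon W\to T$ and $w$ be as in Definition
\ref{dfC}. If $h(w)\in U$, we use the local acyclicity of smooth
morphisms. Otherwise $C$ contains a line above $h(w)$, so the fiber of
$q$ is a curve. As it is non-characteristic, we have
$h(w)\notin\Sigma$, and the fiber is transversal to $D$. After \'etale
localization on $W$ and $T$, we may assume that $h^{-1}(D)$ is a
section of $q$, that it maps to one component of $D\sm\Sigma$, and that
the fibers are non-characteristic along it. There the fibers are
unramified over $X$, hence \'etale locally immersed. By (\ref{eqDT}),
the value at every closed point of the function $\nu$ in Theorem
\ref{thmDL} is the multiplicity of that component in $DT(j_!\cF)$. We
conclude by Theorem \ref{thmDL}.1.

2. Let $C_a$ be a component of $C$ not contained in $C_0$, and choose
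$f$ and $u$ as in Lemma \ref{lmtest} on an affine open subset. Since
$df(u)\notin C_0$, we have $u\notin\Sigma$, and near $u$ the function
$f$ is smooth with fibers non-characteristic for $SS(j_!\cF)$. Since
$u$ is an isolated characteristic point for $C$, the restriction $f|_D$
is not constant near $u$. After \'etale localization, $D$ is therefore
finite and flat over the target of $f$. By (\ref{eqDT}), the function
$\nu$ is the degree of $DT(j_!\cF)$ over the target. Theorem
\ref{thmDL}.1 gives $\phi_u(j_!\cF,f)=0$. By Theorem \ref{thmM}, the
coefficient of $C_a$ is zero.
\end{proof}

\subsection{Comparison with the Radon transform}

We recall the definition of the cycle in \cite{surf}. Assume that $X$
is projective and $\cL$ is very ample. Let $\bP^\vee$ be the space of
lines in $\Gamma(X,\cL)$, and let
\[
H=\{(x,[\sigma])\mid\sigma(x)=0\}\subset X\times\bP^\vee,
\qquad p^\vee\colon H\to\bP^\vee
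\]
be the universal hyperplane section. The Radon transform of $j_!\cF$
is $\cR=Rp^\vee_*(j_!\cF|_H)$. Choose a divisor $\bigcup\Delta_b$ of
$\bP^\vee$, with geometric generic points $\xi_b$, such that the
cohomology sheaves $\cR^i$ are locally constant on its complement. If
$\iota$ is the immersion of the complement, the Artin divisor is
\[
a(\cR)=\sum_i(-1)^i\Bigl(DT(\iota_!\iota^*\cR^i)
-\sum_b\dim\cR^i_{\xi_b}\cdot\Delta_b\Bigr).
\]
Let $P(C_a)\subset H$ be the reduced subscheme defined by
$d\sigma(x)\in C_a$, and extend $P$ linearly to cycles.

In \cite[Definition 3.8]{surf}, the sheaf $\cL$ is chosen so that the
images $p^\vee(P(C_a))$, for the components $C_a$ of $C_0$, are
distinct divisors. The cycle $\Char_\cL(j_!\cF)$ is defined to be the
unique ${\mathbf Q}$-linear combination $A$ of these components such
that $p^\vee_*P(A)=-a(\cR)$. For an arbitrary $X$, the cycle
$\Char^{\cR}(j_!\cF)$ of \cite[Definition 3.15]{surf} is the restriction
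of such a cycle from a smooth projective compactification.

\begin{pr}\label{prR}
If $X$ is projective, then for every very ample $\cL$ we have
\[
p^\vee_*P(\Char j_!\cF)=-a(\cR).
\]
\end{pr}

\begin{proof}
Let $L\subset\bP^\vee$ be a general line, spanned by $s$ and $t$. It
suffices to show that the two divisors have the same intersection
number with $L$ at each point $v\in L$. We use the notation of Section
\ref{sspencil} with $d=1$, so that $q\colon\widetilde X\to L$ is the
base change of $p^\vee$.

The line $L$ avoids any given closed subset of codimension $\geqq2$ and
meets the $\Delta_b$ transversally. It is non-characteristic for each
$SS(\iota_!\iota^*\cR^i)$. Indeed, for $N=\dim\bP^\vee$, the pairs
consisting of a point of the non-degenerate locus of a $\Delta_b$ and a
line characteristic at that point depend on at most $(N-1)+(N-2)$
parameters, while lines depend on $2N-2$. Hence (\ref{eqDT}) on
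$\bP^\vee$, together with (\ref{eqav}) and Theorem \ref{thmM}, gives
\[
-(a(\cR),L)_v=-a_v(\cR|_L)
=\sum_{u\in Z_f,\ q(u)=v}(\Char j_!\cF,[df])_u.
\]

The subscheme $\widetilde X\subset H$ meets $P(C_a)$ only in $Z_f$. By
the projection formula, it remains to show that
$(P(C_a),\widetilde X)_{H,u}=(C_a,[df])_u$ for $u\in Z_f$. Over
$\{t\neq0\}$, the pairs $(x,\sigma)$ with $\sigma\neq0$ and
$\sigma(x)=0$ form a ${\mathbf G}_m$-torsor $H'$ over $H$. The morphism
$H'\to T^*X$ sending $(x,\sigma)$ to $d(\sigma/t)(x)$ is smooth, since
$\cL$ is very ample. So $[C_a]$ and $[P(C_a)]$ have the same pull-back
to $H'$. The immersion of $\widetilde X$ lifts to $H'$ by
$x\mapsto(x,s-f(x)t)$, and the composition of this lifting with
$H'\to T^*X$ is $df$. The required equality follows.
\end{proof}

\begin{thm}[{\cite[Theorems 3.16 and 3.18]{surf}}]\label{thmS}
Let $X$ be a smooth surface over $k$, let $j\colon U\to X$ be a dense
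open immersion with reduced complement $D$, and let $\cF$ be a locally
constant constructible sheaf of $\Lambda$-modules on $U$. Then
$\Char^{\cR}(j_!\cF)=\Char j_!\cF$. In particular, this cycle is
independent of the compactification and of $\cL$, and is \'etale local.

{\rm 1.} Let $f$ be a flat morphism from $X$ to a smooth curve and let
$u$ be a closed point. Assume that, on a punctured neighborhood of $u$,
the section $df$ does not meet $SS(j_!\cF)$ and $f|_D$ is \'etale. Then
\[
-\dt\phi_u(j_!\cF,f)=(\Char^{\cR}(j_!\cF),[df])_{T^*X,u}.
\]

{\rm 2.} If $X$ is projective, then
\[
\chi_c(U,\cF)=(\Char^{\cR}(j_!\cF),T^*_XX)_{T^*X}.
\]
\end{thm}

\begin{proof}
We may assume that $X$ is connected. By Lemma \ref{lmsurf}.1, Theorems
\ref{thmM} and \ref{thmI} apply to $j_!\cF$ and $C$. If $X$ is
projective, Lemma \ref{lmsurf}.2 and Proposition \ref{prR} show that
$\Char j_!\cF$ has the property defining $\Char_\cL(j_!\cF)$. Since
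$\Char$ commutes with restriction to open subschemes, the equality of
cycles follows for every $X$.

Under the assumptions of 1, the section $df$ meets neither
$SS(j_!\cF)$ nor the conormal bundle of $D$ on a punctured neighborhood
of $u$ disjoint from $\Sigma$. So $u$ is an isolated characteristic
point for $C$, and Theorem \ref{thmM} gives 1. Assertion 2 is Theorem
\ref{thmI}.
\end{proof}

\end{document}
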